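\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\title{Some Characterizations of Gauge Spheres in Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the converse of the surface mean value theorem for the sub-Laplacian of an arbitrary Carnot group. Let $d$ be the gauge defined by the fundamental solution, $D$ the horizontal gradient and $P$ the horizontal perimeter. If a bounded $\mathcal C^1$ open set $\Omega$ containing the origin satisfies
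\[
f(0)=c\int_{\de\Omega}f\,|Dd|\dd P
\]
for all harmonic functions $f$, then $\Omega$ is a gauge ball. We also show that the exterior Bernoulli problem around a gauge ball is solved only by gauge balls. This holds for $p=2$ in all Carnot groups, and for every $1<p<\infty$ in all groups of Heisenberg type. No symmetry of the domain is assumed.
\end{abstract}

\noindent\textsc{MSC (2020): 35N25, 35R03, 31B20, 35R35.}

\noindent\underline{Keywords}: Carnot groups, mean value formula, Bernoulli problem, characteristic points.

\section{Introduction and statement of the main result}

This paper deals with the pairs $(\Omega,k)$ that solve the inverse problem
\begin{equation}\label{eq:problem}
\int_{\de\Omega}\Gamma(y^{-1}x)\,k(y)\dd P(y)=\Gamma(x)\qquad\text{for all }x\in\G\setminus\overline\Omega ,
\end{equation}
where $\G$ is a Carnot group and $\Gamma$ is the fundamental solution of its sub-Laplacian. In the language of electrostatics, a charge of density $k$ spread on $\de\Omega$ has to produce the same exterior field as a unit charge at the origin. The potential theory of Carnot groups is developed in~\cite{BLU}, and the facts we use are collected in Appendix~\ref{ap}.

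We identify $\G$ with $\R^N$ through exponential coordinates, and denote by $\delta_\lambda$ the dilations and by $Q\ge3$ the homogeneous dimension. The left invariant fields $X_1,\dots,X_m$ form a basis of the first layer, whose coordinates are $z=(z_1,\dots,z_m)$. We write $Du=(X_1u,\dots,X_mu)$ and $\Delta=\sum_jX_j^2$, and call \emph{harmonic} the solutions of $\Delta u=0$. The symbol $\nabla$ is reserved for the Euclidean gradient. On a $\mathcal C^1$ hypersurface with Euclidean unit normal $\nu$, the horizontal perimeter is the measure
\[
\mathrm d P=\Big(\sum_j\langle X_j,\nu\rangle^2\Big)^{1/2}\dd\mathcal H^{N-1}.
\]
The points where this density vanishes are called \emph{characteristic}.

\begin{defi}\label{def:reg}
We call $(\Omega,k)$ a \emph{regular solution} of~\eqref{eq:problem} when the following conditions hold.
\begin{itemize}
\item The set $\Omega\subset\G$ is bounded and open, contains the origin, and is of class $\mathcal C^1$ in the Euclidean sense.
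\item The function $k\colon\de\Omega\to[0,\infty)$ is bounded and Borel, and satisfies~\eqref{eq:problem}.
\end{itemize}
\end{defi}

\noindent Nothing is assumed about the characteristic points of $\de\Omega$, or about the solvability of the Dirichlet problem in $\Omega$.

The \emph{gauge} $d$ is defined by $\Gamma=C_\G\,d^{\,2-Q}$, where $C_\G>0$ is a fixed normalizing constant, and $B_R=\{d<R\}$ is the \emph{gauge ball} of radius $R$. Every function $f$ harmonic near $\overline B_R$ satisfies
\begin{equation}\label{eq:gauss}
f(0)=c_R\int_{\de B_R}f\,|Dd|\dd P,\qquad c_R=C_\G(Q-2)R^{1-Q}.
\end{equation}
In $\R^N$ this is the theorem of Gauss. In the Heisenberg group it goes back to Gaveau~\cite{Gav}, and for the general case we refer to~\cite{CGL} and~\cite[Chapter~5]{BLU}. In particular, $(B_R,c_R|Dd|)$ is a regular solution of~\eqref{eq:problem}.

The converse of the \emph{solid} mean value theorem, proved in $\R^N$ by Kuran~\cite{Kur}, has been extended to sub-Laplacians by Lanconelli~\cite{Lan} and by Abbondanza and Bonfiglioli~\cite{AB}. As far as we know, the converse of the surface formula~\eqref{eq:gauss} has not been established in any nonabelian Carnot group. Our main result gives it in all of them, and shows that each one-sided bound on the density forces an inclusion.

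\begin{theo}\label{theo:main}
Let $\G$ be a Carnot group with $Q\ge3$, let $(\Omega,k)$ be a regular solution of~\eqref{eq:problem}, and let $R>0$.
\begin{itemize}
\item[(i)] If $k\le c_R|Dd|$ holds $P$-almost everywhere on $\de\Omega$, then $B_R\subset\Omega$.
\item[(ii)] If $k\ge c_R|Dd|$ holds $P$-almost everywhere on $\de\Omega$, then $\Omega\subset B_R$.
\end{itemize}
\end{theo}

\begin{rem}
In $\R^N$, the characterization of spheres by~\eqref{eq:gauss} or~\eqref{eq:problem} is classical. See Payne and Schaefer~\cite{PS}, Shahgholian~\cite{Sha}, Lewis and Vogel~\cite{LV2}, and, for a stable version, Preiss and Toro~\cite{PT}. Some regularity of $\de\Omega$ is needed even there, because the pseudospheres of Keldysh and Lavrentiev~\cite{KL} and of Lewis and Vogel~\cite{LV1} have the mean value property without being round.
\end{rem}

\subsection{Mean value consequences - Sphere Theorem I}

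The two parts of Theorem~\ref{theo:main} together give the announced converse.

\begin{cor}[Sphere Theorem I]\label{cor:I}
Let $\Omega\subset\G$ be a bounded open set of class $\mathcal C^1$ containing the origin. Suppose that there is a constant $c$ such that
\[
f(0)=c\int_{\de\Omega}f\,|Dd|\dd P
\]
for every $f$ harmonic in a neighborhood of $\overline\Omega$. Then $\Omega$ is a gauge ball centered at the origin.
\end{cor}

\begin{proof}
The choice $f=1$ shows that $c>0$, so $c=c_R$ for some $R>0$. The choice $f(y)=\Gamma(x^{-1}y)=\Gamma(y^{-1}x)$, with $x\notin\overline\Omega$, shows that $(\Omega,c_R|Dd|)$ is a regular solution of~\eqref{eq:problem}. Hence $B_R\subset\Omega\subset B_R$.
\end{proof}

\noindent If the radius is fixed by the volume, a single inequality is enough.

\begin{cor}[Sphere Theorem I - One-sided form]
Let $(\Omega,k)$ be a regular solution of~\eqref{eq:problem}, and define $R$ by $|B_R|=|\Omega|$. If $k\le c_R|Dd|$ almost everywhere, or if $k\ge c_R|Dd|$ almost everywhere, then $\Omega=B_R$.
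\end{cor}

\begin{proof}
By Theorem~\ref{theo:main}, one of the two sets contains the other. They have the same volume, and each is the interior of its closure, so they coincide.
\end{proof}

\subsection{The capacitary counterpart - Sphere Theorem II}

Our method also applies to the exterior Bernoulli problem. Let $\Delta_pu=\sum_jX_j(|Du|^{p-2}X_ju)$, fix $a>0$, and consider
\begin{equation}\label{eq:ring}
\left\{\begin{array}{rcll}
\Delta_pu&=&0&\text{in }\Omega\setminus\overline B_a,\\
u&=&1&\text{on }\de B_a,\\
u&=&0&\text{on }\de\Omega .
\end{array}\right.
\end{equation}
Here $\Omega\supset\overline B_a$ is an arbitrary bounded open set. By a \emph{solution} we mean a continuous function on $\overline\Omega\setminus B_a$ that takes the boundary values and is a positive weak solution in $\Omega\setminus\overline B_a$, with $Du\in L^p_{\rm loc}$. We work in either of two settings:
\begin{itemize}
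\item[(A)] $\G$ is any Carnot group with $Q\ge3$, and $p=2$;
\item[(B)] $\G$ is any group of Heisenberg type, and $1<p<\infty$.
\end{itemize}
In case (B) we normalize $d$ to be the Kor\'anyi--Kaplan gauge, so that $|Dd|=|z|/d$. In both cases, for $R>a$, the function
\begin{equation}\label{eq:model}
u_R=s(R)\int_d^R\Big(\frac R\tau\Big)^{\frac{Q-1}{p-1}}\dd\tau,
\qquad\text{where}\qquad
\frac1{s(R)}=\int_a^R\Big(\frac R\tau\Big)^{\frac{Q-1}{p-1}}\dd\tau,
\end{equation}
is $p$-harmonic in $\G\setminus\{0\}$ and solves~\eqref{eq:ring} for $\Omega=B_R$. On $\de B_R$ it satisfies $|Du_R|=s(R)|Dd|$. The slope $s$ decreases strictly from $+\infty$ to $0$ on $(a,\infty)$.

\begin{theo}\label{theo:ring}
Assume (A) or (B), and let $(\Omega,u)$ solve~\eqref{eq:ring}. Let $\varphi\colon[a,\infty)\to(0,\infty)$ be continuous and nondecreasing, set $q=\varphi(d)|Dd|$, and let $R>a$ be the unique radius with $s(R)=\varphi(R)$.
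\begin{itemize}
\item[(i)] If $\operatorname{ess\,lim\,sup}_{\Omega\ni x\to y}|Du|(x)\le q(y)$ for every $y\in\de\Omega$, then $B_R\subset\Omega$.
\item[(ii)] If $\operatorname{ess\,lim\,inf}_{\Omega\ni x\to y}|Du|(x)\ge q(y)$ for every $y\in\de\Omega$, then $\Omega\subset B_R$.
\end{itemize}
\end{theo}

\noindent Taking $\varphi(\tau)=c\,\tau$ and using the comparison principle, we obtain the following statement.

\begin{cor}[Sphere Theorem II]\label{cor:II}
Let $\G$ be a group of Heisenberg type, let $1<p<\infty$, and let $(\Omega,u)$ solve~\eqref{eq:ring}. If $|Du|-c|z|$ tends to zero at $\de\Omega$ for some $c>0$, then $\Omega=B_R$ and $u=u_R$ for some $R>a$.
\end{cor}

\noindent The closest earlier result is a recent theorem of Dragoni, Garofalo, Giovannardi, Salani and Vassilev, which we restate in our notation.

\begin{theo}[{\cite[Theorem~4.5]{DGGSV}}]\label{theo:DGGSV}
Let $\G$ be a group of Heisenberg type with Property (H), let $p$ be an even integer, and let $(\Omega,u)$ solve~\eqref{eq:ring}, with $\Omega$ connected and invariant under all rotations of the variable $z$. If $|Du|/|z|$ tends uniformly to a constant $c>0$ at $\de\Omega$, then $\Omega$ is a gauge ball.
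\end{theo}

\noindent Property (H) is a transitivity condition introduced in~\cite{GV}, which passes the symmetry of $\Omega$ on to $u$. The evenness of $p$ then turns $u$ into a Euclidean $p$-harmonic function of $(Q+p)/2$ variables. Corollary~\ref{cor:II} removes Property (H), the restriction on $p$ and the symmetry of $\Omega$. Its boundary condition is also weaker near $\{z=0\}$.

\begin{rem}
Garofalo and Vassilev~\cite{GV} and Martino and Tralli~\cite{MT} have characterized gauge balls, under symmetry assumptions, through problems of torsion type. The capacitary problem in an unbounded exterior domain is also treated in~\cite{GV}. Comparison with concentric balls gives no rigidity for those problems, and we make no claim about them.
\end{rem}

\section{Comparison methods and strategy of the proof}

In this section we explain why the Euclidean argument breaks down, and we state the result that replaces it.

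\subsection{Regular contact vs characteristic contact}

The classical way to prove statements like Theorems~\ref{theo:main} and~\ref{theo:ring} is known as Lavrentiev's principle. It is also the method used in~\cite{DGGSV} after the reduction to Euclidean space. One takes the largest ball $B_\rho$ contained in $\Omega$, together with its model solution $\gamma$. The maximum principle gives $u\ge\gamma$, and hence $|Du|\ge|D\gamma|$ at a point $y\in\de\Omega\cap\de B_\rho$. If $\rho<R$, the boundary condition says that $|Du|\le\theta|D\gamma|$ at $y$ for some $\theta<1$. The smallest ball containing $\Omega$ is handled in the same way.

This is a contradiction only if $D\gamma(y)\ne0$. Gauge spheres have characteristic points, and there both inequalities reduce to $0\le0$. One cannot choose where the contact takes place, so the information has to come from the nearby points, at all small scales.

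\subsection{Outline of the proof}

The two inclusions are obtained by different mechanisms.

\medskip
\noindent{\bf Outer inclusion via divergence theorem.} We compare the total fluxes of $u$ and of the model through the part of $\de\Omega$ that is farthest from the origin. This needs no information at any single point, and it is carried out in Section~\ref{sec:outer}.

\medskip
\noindent{\bf Inner inclusion via strong maximum principle.} Here we read the upper bound on the gradient in the viscosity sense, as is customary for free boundaries after~\cite{Caf}.

\begin{defi}\label{def:adm}
Let $W\subset\G$ be open and let $q\ge0$ be continuous on $W$. A function $u\colon W\to[0,\infty)$ is \emph{$q$-admissible} if
\begin{itemize}
\item the set $\{u>0\}$ is open, and $u$ is continuous and $p$-harmonic there;
\item whenever $v$ is smooth near a point $x$, with $v\le u$ near $x$ and $v(x)=u(x)=0$, one has $|Dv(x)|\le q(x)$.
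\end{itemize}
\end{defi}

\noindent Admissible functions are lower semicontinuous. In Section~\ref{sec:visc} we check that both our problems produce such functions. The key step is then the following local statement, which is valid whether or not $D\gamma(y)$ vanishes.

\begin{theo}\label{theo:contact}
Let $\G$ be a Carnot group with $Q\ge 3$, and let $p=2$ and $0<\theta<1$. Let $\gamma$ be harmonic near a point $y$, with $\gamma(y)=0$ and $\nabla\gamma(y)\ne0$. If $u$ is $\theta|D\gamma|$-admissible and $u\ge\gamma$ near $y$, then $u(y)>0$.
\end{theo}

\noindent The proof occupies Section~\ref{sec:contact}. At every scale, the boundary condition makes $u$ exceed $\gamma$ by a definite amount near the noncharacteristic part of $\{\gamma=0\}$. Each scale therefore improves the lower bound for $u/\gamma$ by a fixed factor, and this ratio tends to infinity at $y$. Large values of $u$ then propagate along horizontal segments until they reach $y$. For $p\ne2$ we replace Theorem~\ref{theo:contact} by an explicit barrier with a conical singularity along $\{z=0\}$, which is constructed in Section~\ref{sec:inner}.

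\section{The viscosity formulation}\label{sec:visc}

Admissibility will be used only through the next lemma.

\begin{lem}\label{lem:touch}
Let $u$ be $q$-admissible in $W$. If $v$ is smooth near $x\in W$ and satisfies
\begin{equation}\label{eq:strict}
|Dv|>q\qquad\text{and}\qquad\Delta_pv>0
\end{equation}
at $x$, then $v-u$ does not have a local maximum at $x$. Consequently, if $V\Subset W$ is open, $v$ is smooth near $\overline V$, \eqref{eq:strict} holds in $V$ and $v\le u$ on $\de V$, then $v\le u$ in $V$.
\end{lem}

\begin{proof}
Suppose that $x$ is a local maximum point. If $u(x)=0$, the function $v-v(x)$ violates Definition~\ref{def:adm}. If $u(x)>0$, set $\tilde v=v-|\cdot-\,x|^4$, with the Euclidean norm. In a small ball around $x$ we have $\Delta_p\tilde v>0$ and $\Delta_pu=0$, and $\tilde v-u$ has a strict maximum at $x$. For $c$ slightly below the maximum value, $\psi=(\tilde v-u-c)_+$ is nonzero and compactly supported in that ball. Writing $\A(w)=|w|^{p-2}w$, we reach the contradiction
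\[
0<\int\psi\,\Delta_p\tilde v=-\int_{\{\psi>0\}}\langle\A(D\tilde v)-\A(Du),D\tilde v-Du\rangle\le0 .
\]
The last assertion follows because the upper semicontinuous function $v-u$ attains its maximum on $\overline V$.
\end{proof}

\medskip
\noindent{\bf The single layer potential.} Given a regular solution $(\Omega,k)$ of~\eqref{eq:problem}, set
\begin{equation}\label{eq:U}
\mu=kP,\qquad U(x)=\int_{\de\Omega}\Gamma(y^{-1}x)\dd\mu(y),\qquad u=(\Gamma-U)\one_\Omega .
\end{equation}
Since $\de\Omega$ is Lebesgue negligible, $u=\Gamma-U$ almost everywhere. Hence $\Delta u=\mu$ in $\G\setminus\{0\}$ in the sense of distributions.

\begin{lem}\label{lem:dom}
Let $t_0=\max_{\de\Omega}\Gamma$. Then $U\le\min\{\Gamma,t_0\}$ in $\G$, and $u\ge(\Gamma-t_0)_+$ in $\G\setminus\{0\}$.
\end{lem}

\begin{proof}
The function $U$ is lower semicontinuous, and every point of $\de\Omega$ is a limit of exterior points. By~\eqref{eq:problem}, we get $U\le\Gamma=\min\{\Gamma,t_0\}$ on $\de\Omega$. The domination principle (F4) of the appendix extends the inequality $U\le\min\{\Gamma,t_0\}$ to $\G$. This gives the bound on $u$ in $\Omega$. Outside $\Omega$ both sides vanish, because the connected set $\{\Gamma>t_0\}$ contains the origin and does not meet $\de\Omega$.
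\end{proof}

\begin{lem}\label{lem:adm1}
If $q\ge0$ is continuous on $\G\setminus\{0\}$ and $k\le q$ almost everywhere on $\de\Omega$, then the function $u$ in~\eqref{eq:U} is $q$-admissible in $\G\setminus\{0\}$, with $p=2$.
\end{lem}

\begin{proof}
Only the second condition of Definition~\ref{def:adm} needs a proof. Let $v\le u$ near $y$, with $v(y)=u(y)=0$ and $Dv(y)\ne0$. Away from $\de\Omega$ the function $u$ is smooth and nonnegative, so $y\in\de\Omega$. Near $y$ we write $\Omega=\{f>0\}$, where $f\in\mathcal C^1$ and $\nabla f\ne0$. The inclusion $\{v>0\}\subset\Omega$ allows us to normalize $f$ so that $\nabla f(y)=\nabla v(y)$. Put
\[
e=\frac{Dv(y)}{|Dv(y)|},\qquad X=\sum_je_jX_j,\qquad\ell(x)=\langle e,z\rangle .
\]
The divergence theorem gives $X\one_\Omega=\langle e,Df/|Df|\rangle P$ near $y$, and this density tends to $1$ at $y$. For every $\eps>0$ we therefore have the inequality of measures
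\begin{equation}\label{eq:meas}
\Delta u\le(q(y)+\eps)\,X\one_\Omega\qquad\text{in a neighborhood of }y .
\end{equation}

We now build a test function. Fix a point $o$ with $\ell(o)=-2$, and let $L<\infty$ be the supremum of $\Gamma(o^{-1}x)$ over $\{\ell\ge-1\}$. Choose a smooth $F\colon[0,\infty)\to[0,\infty)$ that vanishes near $0$, is convex on $[0,L]$, is constant near infinity, and is positive at $\Gamma(o^{-1})$. Then $\psi(x)=F(\Gamma(o^{-1}x))$ is smooth, nonnegative and compactly supported. Moreover $\psi(0)>0$, and $\Delta\psi\ge0$ on $\{\ell\ge-1\}$.

Let $u_\lambda(x)=\lambda^{-1}u(y\,\delta_\lambda x)$, and define $v_\lambda$ and $f_\lambda$ likewise. As $\lambda\to0$, both $v_\lambda$ and $f_\lambda$ converge to $|Dv(y)|\,\ell$ locally uniformly. For small $\lambda$, on the support of $\psi$, the functions $(v_\lambda)_+\le u_\lambda$ vanish outside $\{f_\lambda>0\}\subset\{\ell\ge-1\}$. Rescaling~\eqref{eq:meas}, we obtain
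\[
\int(v_\lambda)_+\,\Delta\psi\le\int u_\lambda\,\Delta\psi\le-(q(y)+\eps)\int_{\{f_\lambda>0\}}X\psi .
\]
On the other hand,
\[
\int\ell_+\,\Delta\psi=-\int_{\{\ell>0\}}X\psi=\int_{\{\ell=0\}}\psi\dd\mathcal H^{N-1}>0 .
\]
Letting $\lambda\to0$ gives $|Dv(y)|\le q(y)+\eps$, and $\eps$ is arbitrary.
\end{proof}

\medskip
\noindent{\bf The capacitary potential.} For problem~\eqref{eq:ring} the verification is shorter.

\begin{lem}\label{lem:adm2}
Under the hypothesis of Theorem~\ref{theo:ring}(i), the function $u$, extended by zero, is $q$-admissible in $\G\setminus\overline B_a$.
\end{lem}

\begin{proof}
Take $v$, $y$ and $X$ as in the previous proof. For small $t>0$ we have $v(y\exp(tX))>0$. Thus the points $y\exp(tX)$ lie in $\Omega$, and $y\in\de\Omega$. Given $\eps>0$, we have $|Xu|\le q(y)+\eps$ almost everywhere in $\Omega$ near $y$. By Fubini's theorem and continuity, $u$ is Lipschitz with this constant along every integral curve of $X$ in that region. Hence
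\[
t\,|Dv(y)|+o(t)\le u(y\exp(tX))\le(q(y)+\eps)\,t ,
\]
and the claim follows.
\end{proof}

\section{Integral inequalities}\label{sec:outer}

In this section we prove the two outer inclusions.

\begin{proof}[Proof of Theorem~\ref{theo:main}(ii)]
For $t>0$ the functions $\min\{U,t\}$ and $\min\{\Gamma,t\}$ are superharmonic. Denote their Riesz measures by
\[
\mu_t=-\Delta\min\{U,t\},\qquad
\omega_t=-\Delta\min\{\Gamma,t\}=\frac{|D\Gamma|^2}{|\nabla\Gamma|}\,\mathcal H^{N-1}\big|_{\{\Gamma=t\}} .
\]
The difference of the two functions is supported in $\overline\Omega$. Testing its sub-Laplacian with a cutoff equal to $1$ near $\overline\Omega$ gives $\mu_t(\overline\Omega)=\omega_t(\overline\Omega)$. On the open set $\{\Gamma<t\}$ we have $U<t$ by Lemma~\ref{lem:dom}, so $\mu_t=\mu$ there. It follows that
\begin{equation}\label{eq:mass}
\mu(\{\Gamma<t\})\le\omega_t(\overline\Omega).
\end{equation}
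Fix $S>R$, let $T$ be the value of $\Gamma$ on $\de B_S$, and integrate~\eqref{eq:mass} over $0<t<T$. The coarea formula yields
\[
\int(T-\Gamma)_+\dd\mu\le\int_{\Omega\setminus\overline B_S}|D\Gamma|^2=:I .
\]
Outside $B_S$ we have $|D\Gamma|\le c_S|Dd|$, and on $\de\Omega$ the last quantity is at most $(c_S/c_R)\,k$. The divergence theorem for the Lipschitz field $(T-\Gamma)_+\sum_j(X_j\Gamma)X_j$ now gives
\[
I\le\int_{\de\Omega}(T-\Gamma)_+|D\Gamma|\dd P\le\frac{c_S}{c_R}\int(T-\Gamma)_+\dd\mu\le\frac{c_S}{c_R}\,I .
\]
Since $c_S<c_R$, we conclude that $I=0$. Thus $\Gamma$ is locally constant on the open set $\Omega\setminus\overline B_S$, which must be empty because $\nabla\Gamma$ never vanishes. As $S>R$ is arbitrary and $\Omega$ is open, $\Omega\subset B_R$.
\end{proof}

\noindent In the capacitary problem $\de\Omega$ has no regularity. We therefore compare the fluxes in a thin layer where $u$ is small, after cutting off the region where the gradient of the model degenerates.

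\begin{proof}[Proof of Theorem~\ref{theo:ring}(ii)]
Write $\Omega'=\Omega\setminus\overline B_a$ and $\rho=\max_{\overline\Omega}d$. This maximum is attained at a point $y\in\de\Omega$. Suppose that $\rho>R$, so that $s(\rho)<\varphi(\rho)$. By comparison, $u\le u_\rho$. For $0<t<\eta$ we set
\[
\gamma=(1+\eta)u_\rho,\qquad h=\gamma-u\ge\eta\,u_\rho,\qquad K=\{x\in\overline{\Omega'}:h(x)\le t\}.
\]
The compact set $K$ does not meet $\de B_a$, and it lies close to $\de B_\rho$ when $t/\eta$ is small. We can therefore fix first $\eta$, and then $t$, so that $|D\gamma|\le\theta q$ on $K$ for some $\theta<1$. For $\delta,\eps>0$, define
\[
\psi=(t-h)_+,\qquad\zeta=\min\Big\{1,\Big(\frac u\eps-1\Big)_{\!+}\Big\},\qquad\chi=\min\Big\{1,\Big(2-\frac{|D\gamma|}\delta\Big)_{\!+}\Big\}.
\]
The product $\psi\zeta$ has compact support in $\Omega'$.

Fix $\delta$. As $\eps\to0$, the compact sets $K\cap\{|D\gamma|\ge\delta\}\cap\{u\le2\eps\}$ decrease to a subset of $\de\Omega$ on which $q>|D\gamma|$. By hypothesis, for small $\eps$ we have $|Du|\ge|D\gamma|$ at almost every point of $\Omega'$ in these sets. At such points $\langle\A(D\gamma)-\A(Du),Du\rangle\le0$. Since $\langle\A(Du),Du\rangle\ge0$ everywhere, we deduce that
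\begin{equation}\label{eq:layer}
\psi\,\langle\A(D\gamma)-\A(Du),D\zeta\rangle\le\psi\chi\,\langle\A(D\gamma),D\zeta\rangle\qquad\text{almost everywhere in }\Omega' .
\end{equation}

Let $J=\langle\A(D\gamma)-\A(Du),Dh\rangle$. This quantity is nonnegative and vanishes only where $Dh=0$. Since $D\gamma$ is bounded and $p>1$, we also have $|Dh|\le J+C$. We test the equations for $\gamma$ and $u$ with $\psi\zeta$, apply~\eqref{eq:layer}, and then test the equation for $\gamma$ with $\psi\chi\zeta$. This gives
\begin{align*}
\int_{\{h<t\}}\zeta J
&=\int\psi\,\langle\A(D\gamma)-\A(Du),D\zeta\rangle
\le-\int\zeta\,\langle\A(D\gamma),\chi D\psi+\psi D\chi\rangle\\
&\le(2\delta)^{p-1}\int_{\{h<t\}}\zeta\,(J+C)+C\,\delta^{p-2}|N_\delta| ,
\end{align*}
where $N_\delta=\Omega'\cap\{\delta\le|D\gamma|\le2\delta\}$ and $C$ does not depend on $\delta$ or $\eps$.

The last term tends to zero with $\delta$. In case (A) this follows from dominated convergence. In case (B) the function $|D\gamma|$ is comparable to $|z|$ on $\Omega'$, so $|N_\delta|\le C\delta^m$, and $m\ge2$. We absorb the integral of $\zeta J$ into the left hand side, and let $\eps\to0$ and then $\delta\to0$. The result is $J=0$ almost everywhere in $\{h<t\}$.

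Hence $D\psi=0$, and $\psi$ is constant on each component of $\Omega'$. Since $u>0$, the comparison principle shows that the boundary of each component meets $\de B_a$, where $\psi=0$. Thus $\psi\equiv0$, which contradicts $\psi(y)=t$. We conclude that $\rho\le R$.
\end{proof}

\section{Pointwise estimates via blow-up}\label{sec:contact}

We now prove Theorem~\ref{theo:contact}. After a left translation we may assume that $y=0$. We denote by $E_r$ the Euclidean ball of radius $r$ centered at the origin, and note that $\delta_\lambda E_r\subset E_{\lambda r}$ for $\lambda\le1$.

\medskip
\noindent{\bf The blow-up of $\gamma$.} The Taylor series of $\gamma$ at $0$ is not zero. Let $\kappa\ge1$ be the least degree, with respect to the dilations, of the monomials that appear in it, and set
\[
\gamma_\lambda=\lambda^{-\kappa}\,\gamma\circ\delta_\lambda,\qquad u_\lambda=\lambda^{-\kappa}\,u\circ\delta_\lambda .
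\]
As $\lambda\to0$, the functions $\gamma_\lambda$ converge in $\mathcal C^\infty_{\rm loc}$ to a nonzero harmonic polynomial $\gamma_0$, which is $\delta_\lambda$-homogeneous of degree $\kappa$. By the strong maximum principle, $\{\gamma_0>0\}$ is not empty. The function $u_\lambda$ is $\theta|D\gamma_\lambda|$-admissible, and $u_\lambda\ge\gamma_\lambda$.

Let $n\ge1$ be the ordinary degree of $\gamma_0$. In some Euclidean direction, the $n$-th derivative of $\gamma_0$ is a nonzero constant. For small $\lambda$, the same derivative of $\gamma_\lambda$ is bounded away from zero on $E_2$. Applying (F5) on the lines with that direction, we get
\begin{equation}\label{eq:slab}
\big|E_2\cap\{|\gamma_\lambda|\le t\}\big|\le C\,t^{1/n}\qquad\text{for all }t>0,
\end{equation}
with $C$ independent of $\lambda$.

We denote by $\mathcal F_\lambda$ the family of $\theta|D\gamma_\lambda|$-admissible functions $w$ on $E_3$ with $w\ge\gamma_\lambda$. For such $w$, the difference $w-\gamma_\lambda$ is nonnegative, and it is harmonic in $E_3\cap\{\gamma_\lambda>0\}$.

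\medskip
\noindent{\bf Improvement of the ratio.} We first show that $w$ is uniformly larger than $\gamma_\lambda$ away from the zero set.

\begin{lem}\label{lem:interior}
For every $t>0$ there is $c>0$ such that, for all small $\lambda$ and all $w\in\mathcal F_\lambda$,
\[
w-\gamma_\lambda\ge c\qquad\text{on }E_2\cap\{\gamma_\lambda\ge t\}.
\]
\end{lem}

\begin{proof}
For small $\lambda$ the set in question lies in the compact set $K=\overline E_2\cap\{\gamma_0\ge t/2\}$. This meets only finitely many components of $\{\gamma_0>0\}$, so it suffices to treat one component $O$. Each component is invariant under dilations. In particular $O\cap E_3$ is connected, since any path in $O$ can be dilated into $E_3$.

We claim that $D\gamma_0(x_0)\ne0$ at some $x_0\in\de O$. Otherwise $\one_O\gamma_0$ and its horizontal gradient $\one_OD\gamma_0$ would both be locally Lipschitz, and $\one_O\gamma_0$ would be harmonic in $\G$. This is impossible for a nonzero, nonnegative function that vanishes at the origin. After a dilation we may assume that $x_0\in E_1$.

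Choose a Euclidean ball $V\Subset E_3$, with center $x_0$ and radius $r$, so small that neither $D\gamma_0$ nor $D(\gamma_0-|x-x_0|^2)$ vanishes on $\overline V$. For a large fixed $\alpha$, the Hopf barrier
\[
\beta_\lambda=\exp\big(\alpha(\gamma_\lambda-|x-x_0|^2)\big)-\exp(-\alpha r^2/2)
\]
satisfies $\Delta\beta_\lambda>0$ on $\overline V$ for all small $\lambda\ge0$. Fix $\theta'\in(\theta,1)$. Then fix $\eps>0$ so small that, for all small $\lambda$,
\[
\eps\,|D\beta_\lambda|<(\theta'-\theta)|D\gamma_\lambda|\qquad\text{and}\qquad\eps\beta_\lambda\le(1-\theta')\,r^2/2\qquad\text{on }\overline V .
\]
The function $v=\theta'\gamma_\lambda+\eps\beta_\lambda$ satisfies~\eqref{eq:strict} in $V$, with $q=\theta|D\gamma_\lambda|$. At the points of $\de V$ where $\gamma_\lambda\le r^2/2$ we have $\beta_\lambda\le0$, so $v\le(\gamma_\lambda)_+\le w$. At the other points of $\de V$ we have $v\le\gamma_\lambda\le w$, by the choice of $\eps$. Lemma~\ref{lem:touch} gives
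\[
w-\gamma_\lambda\ge\eps\beta_\lambda-(1-\theta')\gamma_\lambda\qquad\text{in }V .
\]
For $\lambda=0$ the right hand side is positive at $x_0$. Hence there is a point $x_1\in O\cap V$ at which $w-\gamma_\lambda$ has a positive lower bound, independent of $w$ and of small $\lambda$.

Finally, choose a connected open set $O'\Subset O\cap E_3$ that contains $x_1$ and the compact set $K\cap O$. For small $\lambda$ we have $\gamma_\lambda>0$ on $O'$, and the Harnack inequality for $w-\gamma_\lambda$ in $O'$ concludes the proof.
\end{proof}

\noindent Next we carry this gain up to the set $\{\gamma_\lambda=0\}$, including its characteristic points. The iteration is a simple form of the one used for boundary Harnack inequalities by Bass and Burdzy~\cite{BB} and by De Silva and Savin~\cite{DS}.

\begin{lem}\label{lem:gain}
There is $\eta>0$ such that $w\ge(1+\eta)\gamma_\lambda$ in $E_1$, for all small $\lambda$ and all $w\in\mathcal F_\lambda$.
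\end{lem}

\begin{proof}
Let $h=w-\gamma_\lambda$, and put $t_j=2^{-j}$ and $r_j=1+1/j$. Suppose that, for some $j\ge1$ and $b>0$,
\begin{equation}\label{eq:ind}
h\ge b\,\gamma_\lambda\qquad\text{on }E_{r_j}\cap\{\gamma_\lambda\ge t_j\}.
\end{equation}
Consider $f=(b\gamma_\lambda-h)_+$. Since $0\le f\le b(\gamma_\lambda)_+$, this function is continuous. It is harmonic where it is positive, hence subharmonic. By~\eqref{eq:ind}, in $E_{r_j}$ it is bounded by $b\,t_j$ and vanishes outside $\{0<\gamma_\lambda<t_j\}$.

There is a constant $c>0$, depending only on $\G$, such that $x\,B_{cj^{-2}}\Subset E_{r_j}$ for every $x\in E_{r_{j+1}}$. The mean value inequality (F3) and~\eqref{eq:slab} give
\[
f\le\eps_j\,b\,t_{j+1}\quad\text{in }E_{r_{j+1}},\qquad\text{where}\qquad\eps_j=C\,j^{2Q}\,2^{-j/n}.
\]
Here $C$ does not depend on $j$, $b$, $\lambda$ or $w$. Therefore~\eqref{eq:ind} holds with $j+1$ in place of $j$ and $(1-\eps_j)b$ in place of $b$.

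Fix $j_0$ such that $\sum_{j\ge j_0}\eps_j\le1/2$. The functions $\gamma_\lambda$ are uniformly bounded on $E_2$, so Lemma~\ref{lem:interior} gives~\eqref{eq:ind} for $j=j_0$, with a constant $b=2\eta$ independent of $w$ and of small $\lambda$. By induction, $h\ge\eta\gamma_\lambda$ on $E_1\cap\{\gamma_\lambda>0\}$. Where $\gamma_\lambda\le0$ there is nothing to prove.
\end{proof}

\medskip
\noindent{\bf Propagation along horizontal segments.} The last step follows the pattern of Bony's proof of the strong maximum principle~\cite{Bony}. The barriers are chosen so that they have no characteristic points.

\begin{proof}[Proof of Theorem~\ref{theo:contact}]
Dividing an admissible function by a constant larger than $1$ preserves admissibility. Fix a small $\lambda_0$, and set $\lambda_j=3^{-j}\lambda_0$. Applying Lemma~\ref{lem:gain} successively to the functions $(1+\eta)^{-j}u_{\lambda_j}$, we obtain
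\begin{equation}\label{eq:blow}
u\ge(1+\eta)^j\gamma\qquad\text{in }\delta_{\lambda_j}E_3,\quad\text{for all }j\ge0 .
\end{equation}
Let $Z$ be the set of points of $\G$ that have a neighborhood $W$ with $\inf_Wu_\lambda\to\infty$ as $\lambda\to0$. By~\eqref{eq:blow}, the set $Z$ contains $\{\gamma_0>0\}$, so it is not empty.

We claim that $x\exp(TX)\in Z$ whenever $x\in Z$, $T>0$ and $X=\pm X_i$. Let $W$ be a neighborhood of $x$ as above. Since the coordinate $z_i$ is a group homomorphism, the map
\[
\{z_i=0\}\times\R\longrightarrow\G,\qquad(x',t)\longmapsto x\,x'\exp(tX),
\]
is a diffeomorphism. In these coordinates $X=\de_t$. Set
\[
g=T+1-t-L|x'|^2,\qquad V=\{t>0,\ g>0\},
\]
with $L>0$ so large that the base $\{t=0,\ g\ge0\}$ of the bounded set $V$ is contained in $W$. We have $|Dg|\ge|Xg|=1$, so there is $\alpha\ge1$ such that $\Delta e^{\alpha g}>0$ on $\overline V$.

Let $M>1+\max_{\overline V}|D\gamma_0|$ and $v=M(e^{\alpha g}-1)$. For small $\lambda$, this function satisfies~\eqref{eq:strict} in $V$ with $q=\theta|D\gamma_\lambda|$. It vanishes on $\{g=0\}$, and for small $\lambda$ it lies below $u_\lambda$ on the base. By Lemma~\ref{lem:touch}, $u_\lambda\ge v$ in $V$. The point $x\exp(TX)$ belongs to $V$, and $g=1$ there. Since $M$ can be taken arbitrarily large, the claim follows.

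By Chow's theorem (F2), $Z=\G$. In particular $\lambda^{-\kappa}u(0)\to\infty$, so $u(0)>0$.
\end{proof}

\section{Proof of the inner inclusions}\label{sec:inner}

\noindent{\bf The linear case.} Both statements now follow from Theorem~\ref{theo:contact}.

\begin{proof}[Proof of Theorem~\ref{theo:main}(i)]
Let $\rho=\min_{\de\Omega}d$ be attained at $y$. Then $B_\rho\subset\Omega$, and we have to show that $\rho\ge R$. Suppose that $\rho<R$. Let $u$ be as in~\eqref{eq:U}, and set $\gamma=\Gamma-\Gamma(y)$. By Lemmas~\ref{lem:dom} and~\ref{lem:adm1}, the function $u$ satisfies $u\ge\gamma$ and is $c_R|Dd|$-admissible. Near $y$ we have
\[
c_R|Dd|=(d/R)^{Q-1}|D\gamma|\le\theta\,|D\gamma|
\]
for some $\theta<1$. Since $\nabla\gamma(y)\ne0$, Theorem~\ref{theo:contact} gives $u(y)>0$. This is impossible, because $y\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ring}(i) in case (A)]
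Again let $\rho=\min_{\de\Omega}d>a$ be attained at $y$, and suppose that $\rho<R$. We extend $u$ by zero. The comparison principle in $B_\rho\setminus\overline B_a$ and the monotonicity of $s$ and $\varphi$ give
\begin{equation}\label{eq:start}
u\ge(u_\rho)_+\quad\text{in }\G\setminus B_a,\qquad u(y)=u_\rho(y)=0,\qquad\varphi(\rho)<s(\rho).
\end{equation}
The last inequality implies that $q\le\theta|Du_\rho|$ near $y$, for some $\theta<1$. By Lemma~\ref{lem:adm2}, Theorem~\ref{theo:contact} applies with $\gamma=u_\rho$, and it contradicts $u(y)=0$.
\end{proof}

\medskip
\noindent{\bf The nonlinear case.} On a group of Heisenberg type we use coordinates $(z,\sigma)\in\R^m\times\R^l$, in which
\[
X_j=\de_{z_j}+\frac12\sum_{i=1}^l(J_iz)_j\,\de_{\sigma_i},\qquad d=(|z|^4+16|\sigma|^2)^{1/4},\qquad Q=m+2l .
\]
The matrices $J_i$ are skew-symmetric, and the vectors $z,J_1z,\dots,J_lz$ are orthogonal and have length $|z|$. In particular $m\ge2$. Put $\xi=|z|^2/4$ and $\varrho=(\xi^2+|\sigma|^2)^{1/2}=d^2/4$.

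For $v=g(\xi,\sigma)$ one has $2Dv=g_\xi\,z+\sum_ig_{\sigma_i}J_iz$. Where $\xi>0$ and $\nabla g\ne0$, this leads to the known formulas (compare~\cite{GV,DGGSV})
\begin{equation}\label{eq:lift}
|Dv|^2=\xi\,|\nabla g|^2,\qquad\Delta_pv=\xi\,|Dv|^{p-2}\,\mathcal Lg,
\end{equation}
where, with derivatives taken in the variables $(\xi,\sigma)$ and with $e=\nabla g/|\nabla g|$,
\[
\mathcal Lg=\operatorname{tr}\nabla^2g+(p-2)\,\nabla^2g(e,e)+\frac{m+p-2}{2\xi}\,g_\xi .
\]
For $g=f(\varrho)$ this reduces to $(p-1)f''+\frac{Q+p-2}{2\varrho}f'$. We apply these formulas only to the barrier, so no symmetry of $u$ is needed.

\begin{proof}[Proof of Theorem~\ref{theo:ring}(i) in case (B)]
Suppose that $\rho=\min_{\de\Omega}d<R$. As before, \eqref{eq:start} holds and $u$ is $q$-admissible. Fix $\eta\in(0,1/4)$ with $(1-2\eta)s(\rho)>\varphi(\rho)$. Fix also $\rho'>\rho$ such that $|u_\rho|\le1$ on the shell $S=\{a\le d\le\rho'\}$. Write $u_\rho=f_0(\varrho)$, and set
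\[
f=(1-2\eta)f_0+\eta f_0^2 .
\]
On $S$ we have
\begin{equation}\label{eq:f}
f'<0,\qquad\mathcal Lf=2\eta(p-1)(f_0')^2\ge c_1>0,\qquad f(\varrho)-u\le-\eta\,|u_\rho| .
\end{equation}
Our barrier is
\[
v=g(\xi,\sigma)=f(\varrho)+\eps\sqrt\xi ,
\]
with $\eps>0$ small. The constants below do not depend on $\eps$.

Let $x$ be a maximum point of $v-u$ on $S$. The maximum is at least $v(y)\ge0$, so~\eqref{eq:f} gives $\eta|u_\rho(x)|\le C\eps$. Thus $d(x)\to\rho$ as $\eps\to0$, and $x$ is an interior point of $S$ for small $\eps$. We distinguish two cases.

\smallskip
\emph{Case 1: $z(x)\ne0$.} On $S\cap\{\xi>0\}$ we have
\[
|\nabla g|^2=(f')^2+\eps f'\,\frac{\sqrt\xi}\varrho+\frac{\eps^2}{4\xi}\ge(f')^2-C\eps .
\]
Recall that $|Dd|^2=4\xi/d^2$, and that $|f_0'|=2s(\rho)/\rho$ on $\de B_\rho$. By~\eqref{eq:lift}, as $\eps\to0$,
\[
\frac{|Dv|}{|Dd|}(x)\ge(1-2\eta)s(\rho)-o(1).
\]
Hence $|Dv(x)|>q(x)$ for small $\eps$.

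Next, the unit vector $e$ differs from $\nabla f/|\nabla f|$ by at most $C\eps\,\xi^{-1/2}$. Denoting by $e_\xi$ its first component, we obtain
\[
\mathcal Lg\ge\mathcal Lf-C\eps\,\xi^{-1/2}+\frac\eps4\,\xi^{-3/2}\big[m-1+(p-2)(1-e_\xi^2)\big].
\]
The bracket is at least $c_2=\min\{m-1,\,m+p-3\}$, which is positive. The function $\frac14c_2\,\xi^{-3/2}-C\xi^{-1/2}$ is bounded below for $\xi>0$. Therefore $\mathcal Lg\ge c_1-C'\eps>0$ for small $\eps$. So $v$ satisfies~\eqref{eq:strict} at $x$, which contradicts Lemma~\ref{lem:touch}.

\smallskip
\emph{Case 2: $z(x)=0$.} Here $\sqrt\xi=|z|/2$ has a conical singularity. For any $L>0$, the smooth function
\[
\tilde v=f(\varrho)+\eps\Big(\frac{z_1}4+Lz_1^2\Big)
\]
lies below $v$ near $x$ and agrees with it at $x$. Thus $\tilde v-u$ has a local maximum at $x$. Since $Dd(x)=0$, we have $D\tilde v(x)=(\eps/4,0,\dots,0)$ and $q(x)=0$. Moreover,
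\[
\Delta_p\tilde v(x)\ge(\eps/4)^{p-2}\big(2(p-1)\eps L-C\big)>0
\]
for large $L$. This again contradicts Lemma~\ref{lem:touch}.

\smallskip
We conclude that $\rho\ge R$, that is, $B_R\subset\Omega$.
\end{proof}

\appendix
\section{Well-known facts}\label{ap}

We list here the standard results used above.

\begin{itemize}
\item[(F1)] \emph{The fundamental solution}~\cite{Fol}, \cite[Chapter~5]{BLU}. The fundamental solution $\Gamma$ of $-\Delta$ is positive and smooth in $\G\setminus\{0\}$, is homogeneous of degree $2-Q$, and satisfies $\Gamma(x^{-1})=\Gamma(x)$. By homogeneity, $\nabla\Gamma$ never vanishes. In groups of Heisenberg type, $\Gamma$ is a multiple of $(|z|^4+16|\sigma|^2)^{(2-Q)/4}$~\cite{Kap}, and the functions~\eqref{eq:model} are weakly $p$-harmonic in $\G\setminus\{0\}$ for all $1<p<\infty$~\cite{CDG}.

\item[(F2)] \emph{Chow's theorem and comparison}~\cite[Chapter~19]{BLU}. Every element of $\G$ is a finite product of elements of the form $\exp(tX_i)$. In particular, a continuous function with $Du=0$ is locally constant. It follows that two weakly $p$-harmonic functions $u,v$ on a bounded open set, which are continuous up to the boundary and satisfy $u\le v$ there, satisfy $u\le v$ inside. To see this, test both equations with $(u-v-\eps)_+$.

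\item[(F3)] \emph{Harnack and mean value inequalities}~\cite{Bony}, \cite[Chapters~5 and~8]{BLU}. Distributional solutions of $\Delta h=0$ are smooth. If $O$ is open and connected and $K\subset O$ is compact, then $\max_Kh\le C\min_Kh$ for every nonnegative harmonic $h$ in $O$, with $C=C(K,O)$. If $f\ge0$ is continuous and subharmonic near $x\overline B_r$, then $f(x)\le Cr^{-Q}\int_{xB_r}f$, with $C$ depending only on $\G$ and $d$.

\item[(F4)] \emph{The domination principle}~\cite[Chapter~11]{BLU}. Let $U$ be the potential of a finite, compactly supported measure $\mu\ge0$, and let $v\ge0$ be finite, continuous and superharmonic in $\G$. If $U\le v$ on the support of $\mu$, then $U\le v$ in $\G$.

\item[(F5)] \emph{The sublevel estimate} (see for instance~\cite{CCW}). If $f$ is smooth on an interval and $|f^{(n)}|\ge c>0$ for some $n\ge1$, then the set $\{|f|\le t\}$ has length at most $C_n(t/c)^{1/n}$.
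\end{itemize}

\begin{thebibliography}{DGGSV26}

\bibitem[AB13]{AB} B.~Abbondanza and A.~Bonfiglioli, \emph{The Dirichlet problem and the inverse mean-value theorem for a class of divergence form operators}, J. London Math. Soc. \textbf{87} (2013).

\bibitem[BB91]{BB} R.~F. Bass and K.~Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. \textbf{134} (1991).

\bibitem[BLU07]{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem[Bon69]{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

\bibitem[Caf87]{Caf} L.~A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana \textbf{3} (1987).

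\bibitem[CCW99]{CCW} A.~Carbery, M.~Christ and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[CDG96]{CDG} L.~Capogna, D.~Danielli and N.~Garofalo, \emph{Capacitary estimates and the local behavior of solutions of nonlinear subelliptic equations}, Amer. J. Math. \textbf{118} (1996).

\bibitem[CGL93]{CGL} G.~Citti, N.~Garofalo and E.~Lanconelli, \emph{Harnack's inequality for sum of squares of vector fields plus a potential}, Amer. J. Math. \textbf{115} (1993).

\bibitem[DGGSV26]{DGGSV} F.~Dragoni, N.~Garofalo, G.~Giovannardi, P.~Salani and D.~Vassilev, \emph{Exterior $p$-capacitary rigidity on groups of Heisenberg type}, arXiv:2611.31493 (2026).

\bibitem[DS20]{DS} D.~De Silva and O.~Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations \textbf{269} (2020).

\bibitem[Fol75]{Fol} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975).

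\bibitem[Gav77]{Gav} B.~Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. \textbf{139} (1977).

\bibitem[GV24]{GV} N.~Garofalo and D.~Vassilev, \emph{Overdetermined problems in groups of Heisenberg type: conjectures and partial results}, J. Funct. Anal. (2024).

\bibitem[Kap80]{Kap} A.~Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. \textbf{258} (1980).

\bibitem[KL37]{KL} M.~Keldysh and M.~Lavrentiev, \emph{Sur la repr\'esentation conforme des domaines limit\'es par des courbes rectifiables}, Ann. Sci. \'Ecole Norm. Sup. \textbf{54} (1937).

\bibitem[Kur72]{Kur} \"U.~Kuran, \emph{On the mean-value property of harmonic functions}, Bull. London Math. Soc. \textbf{4} (1972).

\bibitem[Lan13]{Lan} E.~Lanconelli, \emph{``Potato kugel'' for sub-Laplacians}, Israel J. Math. \textbf{194} (2013).

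\bibitem[LV91]{LV1} J.~L. Lewis and A.~Vogel, \emph{On pseudospheres}, Rev. Mat. Iberoamericana \textbf{7} (1991).

\bibitem[LV02]{LV2} J.~L. Lewis and A.~Vogel, \emph{A symmetry theorem revisited}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem[MT23]{MT} V.~Martino and G.~Tralli, \emph{Overdetermined problems for gauge balls in the Heisenberg group}, arXiv preprint (2023).

\bibitem[PS89]{PS} L.~E. Payne and P.~W. Schaefer, \emph{Duality theorems in some overdetermined boundary value problems}, Math. Methods Appl. Sci. \textbf{11} (1989).

\bibitem[PT07]{PT} D.~Preiss and T.~Toro, \emph{Stability of Lewis and Vogel's result}, Rev. Mat. Iberoamericana \textbf{23} (2007).

\bibitem[Sha92]{Sha} H.~Shahgholian, \emph{A characterization of the sphere in terms of single-layer potentials}, Proc. Amer. Math. Soc. \textbf{115} (1992).

\end{thebibliography}

\end{document}
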